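# SCATTERING AND INFINITE TIME BLOW-UP FOR FOCUSING SCHRÖDINGER EQUATIONS WITH REPULSIVE HARMONIC POTENTIAL

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We consider the energy-subcritical nonlinear Schrödinger equation with a repulsive harmonic potential of arbitrary strength. For either sign of the nonlinearity and data of any size, a solution scatters if and only if its nonlinear potential energy stays bounded. For mass-subcritical powers every solution scatters, even when the datum is only square integrable. For mass-supercritical powers in dimension at least two, global existence does not imply scattering. We construct global solutions which concentrate the ground state in infinite time, and we determine their exact logarithmic rate.

## 1. INTRODUCTION

Let $\omega,\sigma>0$, with $\sigma<2/(n-2)$ if $n\ge3$, and let $\lambda\in\mathbb R$. We study the large time behavior of solutions to

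$$(1.1)\qquad i\partial_tu+\frac12\Delta u=-\omega^2\frac{|x|^2}2u+\lambda|u|^{2\sigma}u,\qquad u_{|t=0}=u_0,\qquad x\in\mathbb R^n.$$

Carles [Car03] showed that (1.1) is locally well-posed in $\Sigma=\{f\in H^1;\ xf\in L^2\}$. Denote by $[0,T^*[$ the forward lifespan and by $U_\omega(t)$ the linear group. We say that $u$ *scatters* if $T^*=\infty$ and $U_\omega(-t)u(t)$ converges in $\Sigma$ as $t\to+\infty$. Negative times are handled by complex conjugation.

By [Car03, Th. 1.3], every solution scatters when $\lambda>0$. For $\lambda<0$ and $\sigma\ge2/n$, [Car03, Th. 1.1] gives sufficient conditions for finite time blow-up, and proves global existence when $\omega$ is large in terms of $u_0$. For $\lambda<0$ and $\sigma<2/n$, the same paper proves global existence and constructs the wave operators, but does not prove their completeness. Later work treats anisotropic potentials [Car05] and the defocusing energy-critical power [KVZ09].

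We know of a description of large focusing solutions for arbitrary $\omega$ only when $\sigma=2/n$. A change of variables then removes the potential. A global solution with bounded $L^{2\sigma+2}$ norm which does not scatter corresponds to blow-up at the self-similar rate without potential. This was excluded near the ground state mass by Merle and Raphaël [MR04], and recently for arbitrary mass by Kwak and Kwon [KK26].

A formal argument suggests what happens for other powers. Take $\lambda=-1$, let $Q$ be the positive radial $H^1$ solution of $-\frac12\Delta Q+Q=Q^{2\sigma+1}$, and set

$$f_\mu(x)=\mu^{1/(2\sigma)}f(\sqrt\mu\,x),\qquad s=\frac n2-\frac1\sigma,\qquad p=2\sigma+2.$$

The solitary wave $e^{i\mu t}Q_\mu$ is separated from infinity by a finite barrier, whose transmission factor is

$$\exp\Big(-2\int_0^{\sqrt{2\mu}/\omega}\sqrt{2\mu-\omega^2r^2}\,dr\Big)=e^{-\pi\mu/\omega}.$$

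It should therefore lose mass by tunnelling; see [CC02] for a physical study. Its mass is $\mu^{-s}\|Q\|_2^2$. So it should spread and disappear if $s<0$, and contract more and more slowly if $s>0$.

Our first theorem shows that no bounded nonlinear structure survives, however weak the potential.

**Theorem 1.1.** *Let $n\ge1$, $\omega>0$ and $\lambda\in\mathbb R$.*

*1. For $u_0\in\Sigma$, the solution of (1.1) scatters if and only if $\sup_{0\le t<T^*}\|u(t)\|_p<\infty$.*

*2. If $\sigma<2/n$, the solution scatters for every $u_0\in\Sigma$.*

*3. If $\sigma<2/n$, then for every $u_0\in L^2$, $U_\omega(-t)u(t)$ converges in $L^2$ as $t\to+\infty$.*

It is natural to ask whether, for $\sigma>2/n$, every solution either scatters or blows up in finite time. The answer is negative.

**Theorem 1.2.** *Let $n\ge2$, $\omega>0$, $\lambda=-1$ and $\sigma>2/n$. There exist $a,\mu_0>0$ such that the solution of (1.1) with $u_0=aQ_{\mu_0}$ is global and*

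$$\inf_{\alpha\in\mathbb R}\big\|u(t)_{1/\mu(t)}-e^{i\alpha}Q\big\|_p\underset{t\to+\infty}{\longrightarrow}0,\qquad\text{where }\ \mu(t)=\frac\omega\pi\log t.$$

*In particular, $\|u(t)\|_p^p\sim\big(\frac\omega\pi\log t\big)^{1-s}\|Q\|_p^p$.*

*Remark.* In this range, a solution thus scatters, blows up in finite time, or is global and unbounded in $L^p$, and all three cases occur for every $\omega>0$. For $\sigma=2/n$, the first point of Theorem 1.1 corresponds to [KK26], and the third behavior occurs, at an exponential rate, in [Car03, Cor. 5.3].

*Remark.* The proof of Theorem 1.2 uses the decay of radial functions. We do not settle the case $n=1$, $\sigma>2$ of that theorem.

Sections 2 and 3 prove Theorem 1.1. Section 4 contains two rigidity results for the equation without potential, which are used in Section 5 to prove Theorem 1.2.

By scaling, we take $\omega=1$ unless another frequency is specified, and write $U=U_1$. We set $r=|x|$, $F(z)=|z|^{2\sigma}z$, and

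$$M(f)=\|f\|_2^2,\qquad P(f)=\frac{\|f\|_p^p}{\sigma+1},\qquad\delta=\frac{n\sigma}p\in\,]0,1[,\qquad q=\frac2\delta,\qquad\ell=\frac{2\sigma}{1-\delta}.$$

The pair $(q,p)$ is admissible, and $1/q'=1/q+2\sigma/\ell$.

## 2. SCATTERING THEORY IN $\Sigma$

We use the following facts from [Car03, Sect. 2]. The group $U$ satisfies the global Strichartz estimates, and

$$(2.1)\qquad\|U(t)f\|_p\le C|\sinh t|^{-\delta}\|f\|_{p'}.$$

The operators $J(t)=x\sinh t+i\cosh t\,\nabla$ and $H(t)=x\cosh t+i\sinh t\,\nabla$ commute with the linear equation and act on $F$ like derivatives. Finally,

$$(2.2)\qquad\|f\|_p\le C(\cosh t)^{-\delta}\|f\|_2^{1-\delta}\|J(t)f\|_2^\delta.$$

**Lemma 2.1.** *If $\|u(t)\|_p$ is bounded on $[0,T^*[$, then $T^*=\infty$. A global solution scatters if and only if $\|u(t)\|_p\to0$.*

*Proof.* The Strichartz estimates give $\eta,C_0>0$ such that, if $\|u\|_{L^\ell(I;L^p)}\le\eta$ and $t_0\in I$, then

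$$\|Au\|_{L^\infty(I;L^2)\cap L^q(I;L^p)}\le C_0\|A(t_0)u(t_0)\|_2,\qquad A\in\{Id,J,H\}.$$

The first assertion follows.

Suppose $\|u(t)\|_p\to0$, and fix $L$ with $C_0\le e^{L/2}$. The estimate applies on all sufficiently late intervals of length $L$, so $\|J(t)u\|_2\le Ce^{t/2}$. By (2.2), $u\in L^\ell(\mathbb R_+;L^p)$. Hence $Au\in L^q(\mathbb R_+;L^p)$ and $AF(u)\in L^{q'}(\mathbb R_+;L^{p'})$, and $u$ scatters. The converse follows from (2.2). □

**Lemma 2.2.** *Let $u\in C(I;\Sigma)$ solve (1.1) with frequency $b$. Let $\psi$ be real and smooth, with bounded derivatives of order at least two. Set $w=e^{-i\psi}u$ and $m=1+\frac12(|\nabla\psi|^2-b^2r^2)$. Then*

$$\begin{aligned}\frac d{dt}\Big(\frac12\|\nabla w\|_2^2+\int m|u|^2+\lambda P(u)\Big)={}&-\int D^2\psi(\nabla w,\nabla\bar w)+\int\Big(\frac14\Delta^2\psi+\nabla\psi\cdot\nabla m\Big)|u|^2\\&-\frac{\lambda\sigma}{\sigma+1}\int\Delta\psi\,|u|^p.\end{aligned}$$

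*Proof.* Let $\mathbf j=\operatorname{Im}\bar u\nabla u$. Up to the conserved mass and energy, the differentiated quantity is $\int|\nabla\psi|^2|u|^2-\int\nabla\psi\cdot\mathbf j$. Apply $\partial_t|u|^2=-\operatorname{div}\mathbf j$ and the usual virial identity

$$(2.3)\qquad\frac d{dt}\int\nabla\psi\cdot\mathbf j=\int D^2\psi(\nabla u,\nabla\bar u)+\Big(b^2x\cdot\nabla\psi-\frac14\Delta^2\psi\Big)|u|^2+\frac{\lambda\sigma}{\sigma+1}\Delta\psi\,|u|^p.\qquad\square$$

We also need the Carleman inequality of Ionescu and Kenig [IK04], in the following form. Fix a smooth concave $\varphi$ with $\varphi(y)=y$ for $y\le1$ and $\varphi$ constant for $y\ge2$. Put $E=\exp(\beta L\varphi(y_1/L))$. Suppose that $z\in C([-1,1];L^2)$, $z(\pm1)=0$, and $(i\partial_\tau+\frac12\Delta)z=g_1+g_2$ with $g_1\in L^{q'}L^{p'}$, $g_2\in L^1L^2$. Then, for $\beta\ge0$ and $L\ge L(\beta)$,

$$(2.4)\qquad\|Ez\|_{L^qL^p}\le\bar C\big(\|Eg_1\|_{L^{q'}L^{p'}}+\|Eg_2\|_{L^1L^2}\big),$$

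where $\bar C$ is independent of $\beta$ and $L$.

**Proposition 2.3.** *The only distributional solution of (1.1) in $L^\infty(\mathbb R;\Sigma)$ is $u=0$.*

*Proof.* The equation implies $u\in C(\mathbb R;L^2)$. Apply the lens transform

$$(2.5)\qquad u(t,x)=(\cosh t)^{-n/2}e^{\frac i2|x|^2\tanh t}\,v(\tau,y),\qquad\tau=\tanh t,\quad y=\frac x{\cosh t}.$$

For $|\tau|<1$ we obtain $(i\partial_\tau+\frac12\Delta)v=Vv$, with $V=\lambda\cosh^2t\,|u(t,x)|^{2\sigma}$. Since $\|\nabla v\|_2=\|J(t)u\|_2\le C\cosh t$ and $d\tau=dt/\cosh^2t$, we have $v\in L^1(]-1,1[;H^1)$.

Let $a>0$. The bound in $\Sigma$ and interpolation show that the $L^2$ and $L^p$ norms of $u(t)$ on $\{x_1>a\cosh t\}$ are $O(e^{-c|t|})$. Thus $v(\tau)\to0$ in $L^2(y_1>a)$ as $\tau\to\pm1$. Changing variables, we also get $v\in L^qL^p(y_1>a)$ and

$$N(a):=\|V\|_{L^{\ell/2\sigma}L^{p/2\sigma}(y_1>a)}=|\lambda|\Big(\int_{\mathbb R}\|u(t)\|_{L^p(x_1>a\cosh t)}^\ell dt\Big)^{2\sigma/\ell}<\infty.$$

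Suppose $\bar CN(a)\le1/2$, and let $a'>a$. Set $z=\chi(y_1)v$, where $\chi$ is smooth, vanishes for $y_1\le a$ and equals $1$ for $y_1\ge a'$. Apply (2.4) with $g_1=Vz$ and $g_2=\chi'\partial_1v+\frac12\chi''v$. The weight $E$ is bounded, so the term $g_1$ can be absorbed. Letting $L\to\infty$ gives $\|e^{\beta y_1}z\|_{L^qL^p}\le Ce^{\beta a'}$. Letting $\beta\to\infty$, and then $a'\to a$, we find $v=0$ on $\{y_1>a\}$.

This applies to all large $a$. If $v=0$ on $\{y_1>a_*\}$ with $a_*>0$, then $N(a)\to0$ as $a\uparrow a_*$, so it also applies to some $a<a_*$. Hence $v=0$ on $\{y_1>0\}$. The other half-space is treated by reflection. □

*Proof of Theorem 1.1, points 1 and 2.* The function $w=e^{-i|x|^2/2}u$ solves

$$(2.6)\qquad i\partial_tw+\frac12\Delta w+i\Big(x\cdot\nabla+\frac n2\Big)w=\lambda F(w).$$

By Lemma 2.2, $\mathcal E=\frac12\|\nabla w\|_2^2+\lambda P(w)$ satisfies $\dot{\mathcal E}=-2\mathcal E+\lambda(2-n\sigma)P(w)$. If $P$ is bounded, then $u$ is global and

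$$B:=\sup_{t\ge0}\|\nabla w(t)\|_2<\infty.$$

If $\sigma<2/n$, the Gagliardo–Nirenberg inequality gives $P(w)\le\eta\|\nabla w\|_2^2+C_\eta$ for all $\eta>0$. Then $\dot{\mathcal E}\le-\mathcal E+C$, so $P$ is bounded. By Lemma 2.1, it remains to show that $B<\infty$ implies $\|w(t)\|_p\to0$.

Let $\nu_t$ be the image of the measure $|w(t)|^2dx$ under $x\mapsto e^{-t}x$. Let $\nu$ be a vague limit point of $\nu_t$ as $t\to\infty$. The continuity equation $\partial_t|w|^2+\operatorname{div}(x|w|^2+\operatorname{Im}\bar w\nabla w)=0$ gives

$$\Big|\frac d{dt}\|\phi\|_{L^2(\nu_t)}\Big|\le Be^{-t}\|\nabla\phi\|_\infty$$

for every compactly supported Lipschitz function $\phi$. Integrate from $t$ to infinity, and rescale the test function. For all $y_0\in\mathbb R^n$,

$$(2.7)\qquad\Big|\,\|\phi\,w(t,\cdot+e^ty_0)\|_2-\Big(\int\phi\big(e^t(y-y_0)\big)^2d\nu(y)\Big)^{1/2}\Big|\le B\|\nabla\phi\|_\infty.$$

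Suppose $\nu(\{y_0\})>0$. The functions $w(t+j,x+e^{t+j}y_0)$ solve (2.6) and are bounded in $H^1$. As $j\to\infty$, a subsequence converges in $C_{loc}(\mathbb R;L^2_{loc})$ to a solution $W\in L^\infty(\mathbb R;H^1)$. By (2.7),

$$\big|\,\|\phi W(t)\|_2-|\phi(0)|\,\nu(\{y_0\})^{1/2}\big|\le B\|\nabla\phi\|_\infty.$$

The choice $\phi=(1-r/R)_+$, with $R$ large, shows that $W\ne0$. The choice $\phi=\min(r,(R-r)_+)$, with $R\to\infty$, shows that $\|xW(t)\|_2\le B$. Then $e^{i|x|^2/2}W$ contradicts Proposition 2.3.

So the finite measure $\nu$ has no atom, and the integral in (2.7) tends to zero uniformly in $y_0$. Taking $\phi=(1-r/R)_+$ with $R$ arbitrarily large, we get $\sup_{x_0}\|w(t)\|_{L^2(|x-x_0|<1)}\to0$. Since $w$ is bounded in $H^1$, Lions' vanishing lemma yields $\|w(t)\|_p\to0$. □

## 3. SCATTERING THEORY IN $L^2$

In this section $\sigma<2/n$. We reduce the third point of Theorem 1.1 to Proposition 2.3. The use of a minimal solution and of its additional regularity follows [KTV09]; see also [KK26]. The use of both Duhamel formulae follows [Tao04].

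Set $\tilde q=(2\sigma+1)q'<q$, $I_j=[j,j+1]$ and $\|u\|_I=\|u\|_{L^{\tilde q}(I;L^p)}$. Then $\|F(u)\|_{L^{q'}(I;L^{p'})}=\|u\|_I^{2\sigma+1}$. The usual contraction argument and mass conservation give global well-posedness in $L^2$. Moreover $\|u\|_{L^q(I_j;L^p)}\le C\|u_0\|_2$, uniformly in $j$ and on bounded sets of data.

By (2.1) and the Strichartz estimates,

$$(3.1)\qquad\Big\|\int_{I_i}U(t-\tau)g(\tau)d\tau\Big\|_{L^q(I_j;L^p)}\le Ce^{-\delta|i-j|}\|g\|_{L^{q'}(I_i;L^{p'})}.$$

The same bound holds if the integral is restricted to $\tau<t$ or to $\tau>t$.

For $z=(x_0,\xi_0)$, let $T_zf=e^{i\xi_0\cdot(x-x_0/2)}f(x-x_0)$. Let $\Phi_t$ be the flow of $\dot x=\xi$, $\dot\xi=x$. Then $U(t)T_z=T_{\Phi_tz}U(t)$, and $u\mapsto T_{\Phi_tz}u(t)$ preserves (1.1). Put $\|f\|_*=\sup_z|\langle T_zf,e^{-|x|^2}\rangle|$.

**Lemma 3.1.** *Let $I\ni0$ be a bounded interval, and let $u_j$ be solutions with bounded masses.*

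*1. The map $(f,g)\mapsto U(t)f+\int_0^tU(t-\tau)g\,d\tau$ is compact from $L^2\times L^{q'}(I;L^{p'})$ to $L^2(I;L^2_{loc})$.*

*2. For any solution $u$, $U(-t)u(t)$ has weak limits $u_\pm$ as $t\to\pm\infty$. A subsequence of $u_j$ converges weakly at every time to a solution $u$, and $(u_j)_\pm\rightharpoonup u_\pm$.*

*3. If $\|u_j(0)\|_*\to0$, then $\|u_j\|_I\to0$.*

*Proof.* 1. For $g=0$, use (2.5) and the local smoothing effect [CS88]. For the integral term, divide $I$ into $N$ equal pieces. The interactions between distinct pieces are compact by the case $g=0$. The remaining operator has norm $O(N^{-1/2})$, by the $L^\infty L^2$ Strichartz bound and $q'\le2$.

2. For $\phi\in\mathcal S$, (2.1) gives $\int_{|\tau|>T}|\langle F(u),U(\tau)\phi\rangle|d\tau\le C_\phi e^{-\delta T}$, uniformly for bounded mass. This proves that $u_\pm$ exist and depend weakly continuously on the solution. By point 1, a subsequence of $u_j$ converges almost everywhere, so we may pass to the limit in Duhamel's formula.

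3. We first show that $\|U(\cdot)u_j(0)\|_I\to0$. By (2.5), it suffices to treat the free group on $[-1,1]$. We use the $L^2$ profile decomposition [MV98, CK07, BV07]. Along a subsequence, $u_j(0)$ is a finite sum of terms $T_{z_j}e^{it_j\Delta/2}[h_j^{-n/2}\phi(\cdot/h_j)]$ and a remainder bounded in $L^2$. Each $\phi$ is the weak limit of $u_j(0)$ under the inverse transformations. The free evolution of the remainder can be made arbitrarily small in $L^{2+4/n}_{t,x}$, hence in $L^qL^p$ by interpolation.

Our assumption implies $T_{-z_j}u_j(0)\rightharpoonup0$. So $\phi=0$ if $h_j+h_j^{-1}+|t_j|$ is bounded. If this quantity tends to infinity, approximate $\phi$ by a Schwartz function. The evolution of the profile then has $L^p$ norm $O\big((h_j+|t+t_j|/h_j)^{-\delta}\big)$. This is bounded in $L^q_t$ and tends to zero in measure on $[-1,1]$, hence in $L^{\tilde q}(-1,1)$.

We conclude by a continuity argument from $\|u_j\|_{I'}\le o(1)+C\|u_j\|_{I'}^{2\sigma+1}$, valid for $0\in I'\subset I$. □

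*Proof of Theorem 1.1, point 3.* Let $\mathcal N$ be the set of nonzero solutions $W$ with $W_+=W_-=0$. Suppose that $U(-t)u(t)$ does not converge in $L^2$ as $t\to+\infty$.

**Step 1. $\mathcal N$ is not empty.** From (3.1) we get

$$\Big\|\int U(-\tau)g\,d\tau\Big\|_2^2\le C\sum_j\|g\|_{L^{q'}(I_j;L^{p'})}^2.$$

By duality, $\beta_j=\|U(\cdot)u_0\|_{I_j}$ is square summable. The numbers $\alpha_j=\|u\|_{I_j}$ satisfy

$$\alpha_j\le\beta_j+C\sum_{0\le i\le j}e^{-\delta(j-i)}\alpha_i^{2\sigma+1}.$$

If $\alpha_j\to0$, Young's inequality and absorption give $\sum_{j\ge0}\alpha_j^2<\infty$. Then $U(-t)u(t)$ converges, which we excluded.

By Lemma 3.1, there are therefore $t_j\to\infty$ and $z_j$ such that $T_{\Phi_tz_j}u(t+t_j)$ converges weakly to a nonzero solution. The asymptotic states $T_{z_j}U(t_j)u_\pm$ tend weakly to zero by (2.1). So the limit belongs to $\mathcal N$.

**Step 2. A solution with precompact orbit.** For $W\in\mathcal N$, pair the forward and backward Duhamel formulae for $W(0)$. By (3.1),

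$$(3.2)\qquad M(W)\le C\sum_{i\ge0>j}e^{-\delta(i-j)}\|W\|_{I_i}^{2\sigma+1}\|W\|_{I_j}^{2\sigma+1}.$$

For small mass this reads $M\le CM^{2\sigma+1}$, so the mass is bounded below on $\mathcal N$. By (3.2) and Lemma 3.1(3), $\|W(t)\|_*$ is then bounded below, uniformly in $t$ and on subsets of $\mathcal N$ of bounded mass. Translating a minimizing sequence and taking a weak limit, we find $W\in\mathcal N$ of minimal mass.

For $j\in\mathbb Z$, choose $z_j$ with $|\langle T_{-z_j}W(j),e^{-|x|^2}\rangle|\ge c$. Every weak limit of $T_{-z_j}W(j)$ is the datum of an element of $\mathcal N$, and is thus a strong limit. So this family is precompact.

By continuity of the flow, the family $T_{-\Phi_1z_j}W(j+1)$ is precompact as well. This forces $z_{j+1}-\Phi_1z_j$ to be bounded. Since $\Phi_1$ has eigenvalues $e^{\pm1}$, summing geometric series gives $z$ such that $z_j-\Phi_jz$ is bounded. After replacing $W$ by $T_{-\Phi_tz}W$, the set $W(\mathbb R)$ is precompact in $L^2$.

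**Step 3. Regularity.** Fix $z$ with $\Phi_tz=e^{-t}z$, and set

$$D(h)=\sup_{t_0\in\mathbb R,\ |h'|\le h}\big\|(T_{h'e^{-t}z}-1)W(t_0+t)\big\|_{I_0}.$$

We claim that $D(h)\le Ch$. Otherwise $D(h_j)/h_j\to\infty$ for some $h_j\to0$. Choose $t_j$ and $|h_j'|\le h_j$ such that

$$\phi_j(t)=D(h_j)^{-1}(T_{h_j'e^{-t}z}-1)W(t_j+t)$$

satisfies $\|\phi_j\|_{I_0}\ge1/2$. We have $\|\phi_j\|_{I_i}\le1$ for $i\ge0$, and $\phi_j\to0$ in distributions. As $\phi_j$ is a multiple of the difference of two elements of $\mathcal N$,

$$\phi_j(t)=\int_t^\infty U(t-\tau)g_j\,d\tau,\qquad|g_j|\le V_j|\phi_j|.$$

By Step 2, the sequence $V_j$ is precompact in $L^{\tilde q/2\sigma}(I_i;L^{p/2\sigma})$ for each $i$, with norms bounded uniformly in $i$.

By (3.1), the contribution of $\tau>N$ to $\|\phi_j\|_{I_i}$ is $O(e^{-\delta(N-i)})$, uniformly in $j$. With Lemma 3.1(1), this shows that $\phi_j\to0$ in $L^2(I_i;L^2_{loc})$. Approximate $V_j$ by uniformly bounded functions supported in a fixed ball. Since $p',q'\le2$, we get $g_j\to0$ in $L^{q'}(I_i;L^{p'})$ for each $i$. Then (3.1) gives $\|\phi_j\|_{I_0}\to0$, a contradiction.

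The same Duhamel formula now yields

$$\|(T_{hz}-1)W(t_0)\|_2\le C\sum_{i\ge0}D(he^{-i})\le Ch.$$

Arguing backward in time gives this bound when $\Phi_tz=e^tz$. The generators of these translations span $x$ and $\nabla$. Hence $W\in L^\infty(\mathbb R;\Sigma)$, contrary to Proposition 2.3. □

## 4. RIGIDITY NEAR THE GROUND STATE

From now on $n\ge2$, $\lambda=-1$, $0<s<1$, and all functions are radial. In this section $W$ denotes an $H^1$ solution of

$$(4.1)\qquad i\partial_tW+\frac12\Delta W+F(W)=0.$$

Let $\mathcal O=\{e^{i\alpha}Q;\ \alpha\in\mathbb R\}$, and let $\rho(f)$ be the $H^1$ distance from $f$ to $\mathcal O$. Define

$$S(f)=\frac12\|\nabla f\|_2^2+M(f)-P(f),\qquad G(f)=\|\nabla f\|_2^2-n\sigma P(f),\qquad K=S-\frac G2=M+s\sigma P,$$

and $d=S(Q)$. The Pohozaev identities give $G(Q)=0$ and $M(Q)=(1-s)d$. The variational characterization and uniqueness of $Q$ (see [Caz03, Ch. 8], [Kwo89]) give

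$$(4.2)\qquad f\ne0,\ G(f)\le0\quad\Longrightarrow\quad K(f)\ge d,\ \text{ with equality only if }f\in\mathcal O.$$

Also, $Q'<0$ for $r>0$, and $Q\sim cr^{-(n-1)/2}e^{-\sqrt2r}$.

Let $L_+=-\frac12\Delta+1-(2\sigma+1)Q^{2\sigma}$ and $L_-=-\frac12\Delta+1-Q^{2\sigma}$. On radial functions, $\ker L_+=\{0\}$ and $\ker L_-$ is spanned by $Q$. Zero is an isolated point of the spectrum of $(f,g)\mapsto(L_-g,L_+f)$. For these facts see [Kwo89, CGNT07]. With $\Lambda Q=Q/\sigma+rQ'$, we have $L_+\Lambda Q=-2Q$ and $\langle\Lambda Q,Q\rangle=-sM(Q)\ne0$.

Our first lemma is a version of the virial argument of [DR10].

**Lemma 4.1.** *There is $\rho_0>0$ with the following property. Let $W$ be defined on $\mathbb R$, or on $[t_0,\infty[$ with $W(t_0)$ real-valued. If $S(W)\le d$ and $\rho(W(t))\le\rho_0$ for all $t$, then $W$ takes its values in $\mathcal O$.*

*Proof.* We first show that $|G(f)|\ge c\rho(f)$ when $S(f)\le d$ and $\rho(f)$ is small. Otherwise there are $f_j=Q+\rho_jh_j$ with

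$$\rho_j\to0,\qquad\|h_j\|_{H^1}=1,\qquad h_j\perp iQ,\qquad S(f_j)\le d,\qquad G(f_j)=o(\rho_j).$$

The form $S''(Q)$ is a compact perturbation of a coercive form. So a weak limit $h$ of $h_j$ satisfies $h\ne0$, $S''(Q)(h,h)\le0$ and $G'(Q)h=0$.

By (4.2), $S''(Q)\ge0$ on $\ker G'(Q)$. Hence $S''(Q)h$ is a multiple of $G'(Q)=S''(Q)Z$, where $Z=\frac n2Q+rQ'$. Thus $h$ is a multiple of $Z$. This contradicts $G'(Q)Z=(2-n\sigma)\|\nabla Q\|_2^2\ne0$.

Let $\psi=R^2\phi(x/R)$, where $\phi\in C_0^\infty$ is radial and equals $r^2/2$ for $r\le1$. Put $I(t)=\operatorname{Im}\int\bar W\nabla\psi\cdot\nabla W$, so that $|I|\le C_R\rho(W)$. By (2.3), $\dot I-G(W)$ is an integral over $r>R$ which vanishes on $\mathcal O$. Therefore

$$|\dot I-G(W)|\le C\rho(W)\big(\rho(W)+\|Q\|_{H^1(r>R)}\big).$$

For $R$ large and $\rho_0$ small, $|\dot I|\ge c\rho(W)$.

If the conclusion fails, $\rho(W)$ never vanishes, by uniqueness. Then $I$ is strictly monotone and bounded, and $\rho(W)$ is integrable. So $I$ tends to zero at each infinite end of the interval. It also vanishes when $W$ is real. This contradicts strict monotonicity. □

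For $|\nu|>1$, the next lemma is contained in the recent theorem of Kim [Kim26] on embedded eigenvalues. We also need $|\nu|\le1$, so we give a proof covering both cases. It integrates from infinity, as in the one-dimensional argument in [KS06], and uses a Pohozaev function of the kind found in [SW13].

**Lemma 4.2.** *There is $\gamma\in\,]0,\sqrt2[$ such that, for real $\nu\ne0$, the system $L_+f=\nu g$, $L_-g=\nu f$ has no nonzero radial $H^1$ solution with $e^{\gamma r}f,e^{\gamma r}g\in L^2$.*

*Proof.* **Step 1. A positive test function.** For $r_0\ge0$, let $\zeta$ solve $L_+\zeta=-Q$ with $\zeta(r_0)=\zeta'(r_0)=0$. We claim that $\zeta>0$ on $]r_0,\infty[$. Set

$$\tau=\frac{n-1}{\sigma+2},\qquad z=r^\tau Q,\qquad D=r^{\sigma\tau}\partial_r,\qquad B=r^{2\sigma\tau}\Big(\frac{\tau(\tau+2-n)}{r^2}-2\Big).$$

Then $D^2z+Bz+2z^{2\sigma+1}=0$. The function $\Pi=\frac12(Dz)^2+\frac12Bz^2+\frac{z^p}{\sigma+1}$ vanishes at infinity, and

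$$\Pi'=\frac12B'z^2=r^{2\sigma\tau-3}\big[(\sigma\tau-1)\tau(\tau+2-n)-2\sigma\tau r^2\big]z^2.$$

Note that $\sigma\tau<1$. If $n=2$, then $\Pi'<0$. If $n\ge3$, then $\Pi(0)=0$ because $(\sigma+1)\tau>1$, and $\Pi'$ changes sign once, from positive to negative. In both cases $\Pi>0$ on $]0,\infty[$.

The quotient $\alpha=\zeta/Q$ satisfies

$$(4.3)\qquad D(z^2D\alpha)=2r^{2\sigma\tau}z^2(1-2\sigma Q^{2\sigma}\alpha).$$

So $\alpha'>0$ just to the right of $r_0$. Define

$$X=z\,Dz\,D\alpha-\frac{r^{2\sigma\tau}z^2}{\sigma+1}(1-2\sigma Q^{2\sigma}\alpha).$$

We have $X(r_0)\le0$, and the equations for $z$ and $\alpha$ give

$$X'=-2\alpha'\Pi+\frac{2\sigma}{\sigma+1}r^{p\tau}QQ'.$$

At a first zero $r_1>r_0$ of $\alpha'$, we would thus have $X(r_1)<0$. By (4.3) this means $\alpha''(r_1)>0$, which is impossible. The claim follows.

**Step 2. Conclusion.** We may assume that $f,g$ are real and $\nu\ge\nu_0$, where $\nu_0>0$ is given by the isolation of zero in the spectrum. Choose $\gamma<\sqrt2$ with $\gamma^2>2(1-\nu_0)$.

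The system has asymptotically constant coefficients. Its exponents are $\pm\sqrt{2(1-\nu)}$ for $f+g$, and $\pm\sqrt{2(1+\nu)}$ for $f-g$. By the Perron–Hartman–Wintner theorem [Har64, Ch. X], a nonzero solution has the exponential rate of one of these exponents, and its direction approaches the corresponding spectral subspace. Our decay assumption leaves only the simple exponent $-\sqrt{2(1+\nu)}$. So $f$, $g$ and their derivatives decay at a rate greater than $\sqrt2$, and up to a sign, $f>0$ for large $r$.

Let $\Psi(r)=\int_r^\infty fQ\,y^{n-1}dy$. The equation $L_-g=\nu f$ gives

$$r^{n-1}Q^2(g/Q)'=2\nu\Psi,\qquad\Psi(0)=0.$$

Let $r_0\ge0$ be the last zero of $\Psi$. On $]r_0,\infty[$, $g/Q$ increases to zero, so $g<0$. The function $\zeta$ of Step 1 and its derivative are $O(e^{(\sqrt2+o(1))r})$. Green's formula therefore gives

$$0>\nu\int_{r_0}^\infty\zeta g\,r^{n-1}dr=\int_{r_0}^\infty fL_+\zeta\,r^{n-1}dr=-\Psi(r_0)=0,$$

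a contradiction. □

We now pass from linear to nonlinear rigidity, in the spirit of [MM00].

**Proposition 4.3.** *There is $\rho_1>0$ with the following property. If $\rho(W(t))\le\rho_1$ for all $t\le0$, and*

$$(4.4)\qquad\sup_{T\ge1}\frac1T\int_{-T}^0\int_{r\ge1}r^{-3}e^{2\sqrt2r}|W|^2\,dx\,dt<\infty,$$

*then $M(W)\le M(Q)$.*

*Proof.* **Step 1. A linear estimate.** For each $\eta>0$ there is $C_\eta$ such that, for all $\nu\in\mathbb R$, $\beta\in\mathbb C$ and complex $f,g\in H^1$ with $\langle g,Q\rangle=0$,

$$(4.5)\qquad\|(f,g)\|_2\le\eta\|e^{\gamma r}(f,g)\|_2+C_\eta\big(\|L_+f-\nu g+\beta Q\|_{H^{-1}}+\|L_-g-\nu f\|_{H^{-1}}+|\langle f,Q\rangle|\big).$$

Otherwise there is a sequence with $\|(f_j,g_j)\|_2=1$, with bounded weighted norms, and for which the last three terms tend to zero. Pairing the first equation with $Q$ shows that $\beta_j$ is bounded.

Suppose $|\nu_j|\to\infty$, and let $h_j=f_j\pm g_j$. Then $(-\frac12\Delta+1\mp\nu_j)h_j$ is bounded in $L^2$ up to a term $o(1)$ in $H^{-1}$. With $R_j=\sqrt{2|1\mp\nu_j|}$, it follows that $(|\xi|-R_j)\hat h_j\to0$ in $L^2$. Since $\hat h_j$ is bounded in $H^1$, its mass on the shell $||\xi|-R_j|<\epsilon$ is $O(\epsilon)$. So $h_j\to0$ for both signs, which is absurd.

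Thus $\nu_j$ is bounded, and $(f_j,g_j)$ is bounded in $H^1$ and precompact in $L^2$. A limit $(f,g)\ne0$ has finite weighted norm and satisfies

$$L_+f=\nu g-\beta Q,\qquad L_-g=\nu f,\qquad f,g\perp Q.$$

If $\nu=0$, then $g=0$ and $f=\frac\beta2\Lambda Q$, so $f=0$. If $\nu\ne0$, Lemma 4.2 applied to $(f,g-\beta Q/\nu)$ gives $f=0$ and $g\in\mathbb CQ$, so $g=0$. This proves (4.5).

**Step 2. Modulation.** Suppose $M(W)>M(Q)$. Then $M(W)=M(Q_\mu)$ for some $\mu<1$ close to $1$. Replace $W$ by $W(t/\mu)_{1/\mu}$. Now $M(W)=M(Q)$ and $\rho(W)\le C\rho_1$. Moreover, for some $\gamma'>\sqrt2$,

$$(4.6)\qquad\int_{-T}^0\|e^{\gamma'r}W\|_2^2\,dt=O(T).$$

Below, the constants in $O(\cdot)$ may depend on $W$, while those written $C$ do not.

Write $W=e^{i\vartheta(t)}(Q+\varepsilon)$, with $\vartheta=\arg\int WQ$ and $\varepsilon=\varepsilon_1+i\varepsilon_2$. Then $\langle\varepsilon_2,Q\rangle=0$ and $2\langle\varepsilon_1,Q\rangle=-\|\varepsilon\|_2^2$. With $\beta=\dot\vartheta-1$,

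$$(4.7)\qquad i\partial_t\varepsilon-L_+\varepsilon_1-iL_-\varepsilon_2-\beta Q=\beta\varepsilon-\big(F(Q+\varepsilon)-F(Q)-F'(Q)\varepsilon\big).$$

Pairing the real part with $Q$ gives $|\beta|\le C(\|\varepsilon\|_2+\|\varepsilon\|_p)$. The map $F$ is $C^1$ from $L^p$ to $L^{p'}$. So the right-hand side of (4.7) has $H^{-1}$ norm at most $o(1)(\|\varepsilon\|_2+\|\varepsilon\|_p)$, where $o(1)\to0$ as $\rho_1\to0$.

On a unit interval $I\ni t_0$, apply the Strichartz estimates to $W-e^{i(\vartheta(t_0)+t-t_0)}Q$. Since $e^{i\vartheta}Q$ is the point of $\mathcal O$ closest to $W$ in $L^2$, we get $\|\varepsilon\|_{L^q(I;L^p)}\le C\|\varepsilon(t_0)\|_2$.

Let $\chi_T(t)=\chi(t/T)$, where $0\le\chi\in C_0^\infty(]-1,0[)$ equals $1$ on $[-\frac23,-\frac13]$. Put $A_T=\|\chi_T\varepsilon\|_{L^2L^2}$. Summing over unit intervals,

$$(4.8)\qquad\|\chi_T\varepsilon\|_{L^2L^p}+\|\chi_T\beta\|_{L^2}\le CA_T+O(T^{-1/2}).$$

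**Step 3. A weighted bound.** Fix $\gamma<\gamma_1<\gamma_2<\sqrt2$. For $E\in\mathbb R$, consider the following fundamental solution of $\partial_r^2-E$ on the line:

$$-\frac{e^{-\sqrt E|r|}}{2\sqrt E}\quad\text{if }E>\gamma_1^2,\qquad\mathbf 1_{r<0}\frac{\sinh(\sqrt E|r|)}{\sqrt E}\quad\text{if }E\le\gamma_1^2.$$

This function and its derivative are bounded by $Ce^{-\gamma_1r}$, uniformly in $E$. It represents every solution which is supported in $r>0$ and decays at the rate $\gamma_2$. Indeed, the difference solves the homogeneous equation, and it is bounded on $\mathbb R$ in the first case and $o(e^{-\gamma_1r})$ at $+\infty$ in the second.

Take the Fourier transform in time. If $Z$ is supported in $r>0$, $e^{\gamma_2r}Z\in L^2_{t,r}$ and $(2i\partial_t+\partial_r^2)Z=g_0+\partial_rg_1$, we obtain

$$\sup_re^{\gamma_1r}\|Z(\cdot,r)\|_{L^2_t}\le C\int e^{\gamma_1r}\big(\|g_0(\cdot,r)\|_{L^2_t}+\|g_1(\cdot,r)\|_{L^2_t}\big)dr.$$

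Apply this to $Z=\chi_T(t)\phi(r)r^{(n-1)/2}e^{i\vartheta}\varepsilon$, where $\phi=0$ for $r\le R$ and $\phi=1$ for $r\ge2R$. The radial Sobolev inequality $|W|^2\le Cr^{1-n}$ gives

$$|g_0|+|g_1|\le C\big(r^{-(n-1)\sigma}+r^{-2}\big)|Z|+Cr^{(n-1)/2}\big(\chi_T|\beta|Q+\chi_T\mathbf 1_{r\le2R}|\varepsilon|+|\chi_T'\varepsilon|\big).$$

All the resulting integrals are finite by (4.6). Since $(n-1)\sigma>1$, the first term is absorbed for a fixed large $R$. The last term contributes $O(T^{-1/2})$, again by (4.6). Using (4.8), we find

$$(4.9)\qquad\|e^{\gamma r}\chi_T\varepsilon\|_{L^2L^2}\le CA_T+O(T^{-1/2}).$$

**Step 4. Conclusion.** Apply (4.5) to the time Fourier transforms of $\chi_T\varepsilon_1$, $-i\chi_T\varepsilon_2$ and $\chi_T\beta$. Plancherel's theorem and (4.7)–(4.9) give

$$A_T\le\big(C\eta+C_\eta\,o(1)\big)A_T+O(T^{-1/2}).$$

Choosing $\eta$, and then $\rho_1$, small, we get $A_T\to0$. With (4.6), this provides times $t_j$ at which $\varepsilon(t_j)\to0$ in $L^2$ while $\|e^{\gamma'r}W(t_j)\|_2$ stays bounded. By Fatou's lemma $e^{\gamma'r}Q\in L^2$, which is false. □

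## 5. BLOW-UP IN INFINITE TIME

If $u$ solves (1.1) with $\omega=1$, then $u(t/\mu)_{1/\mu}$ solves it with frequency $b=1/\mu$. For small $b$, we construct an action which is monotone up to an error of the size of the transmission factor $\Gamma=e^{-\pi/b}$. The same factor governs the log-log law for the critical equation [MR06].

The phase in this action is that of an outgoing parabolic cylinder function. We define it directly by

$$h(\xi)=\frac{e^{\frac2b\arctan\xi}}{\sqrt{1+\xi^2}},\qquad y(r)=\int_0^\infty e^{-br^2\xi}h(\xi)\frac{d\xi}{\sqrt\xi},\qquad k=\chi\frac{\sqrt{\pi b}}y,\qquad\psi=\int_0^rk.$$

Here $0\le\chi\le1$ is a fixed smooth function which vanishes near $0$ and equals $1$ for $r\ge1$. Set $m=1+\frac12(k^2-b^2r^2)$, and $\kappa=k'/(2k)$ for $r\ge1$.

**Lemma 5.1.** *The following hold for small $b$, with constants independent of $b$.*

*1. $k/\Gamma\to\sqrt2\,\chi e^{2\sqrt2r}$ in $C^\infty_{loc}$ as $b\to0$, and $k\ge c\Gamma e^r$ for $1\le r\le1/b$.*

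*2. For $r\ge1$, we have $2m=\kappa^2-\kappa'$, the function $\kappa/r$ is nonincreasing, and $2r\kappa\ge1$. In particular $k/r$ is nondecreasing there.*

*3. $m\ge0$ and $m+(k-br)^2\le C\langle br\rangle^{-2}$.*

*Proof.* 1. The substitution $\xi=\zeta/b$ gives

$$y=\frac{\sqrt b}\Gamma\int_0^\infty\frac{\exp\big(-r^2\zeta-\frac2b\arctan\frac b\zeta\big)}{\sqrt{\zeta(b^2+\zeta^2)}}\,d\zeta.$$

The part $\zeta<b$ of the integral is at most $2b^{-1/2}e^{-\pi/(2b)}$. For $\zeta>b$, the integrand is at most $\zeta^{-3/2}e^{-r^2\zeta-\pi/(2\zeta)}$. Both assertions follow by dominated convergence and the formula $\int_0^\infty\zeta^{-3/2}e^{-r^2\zeta-a/\zeta}d\zeta=\sqrt{\pi/a}\,e^{-2r\sqrt a}$.

2. Integrating $\partial_\xi\big[(\xi+\xi^3)\xi^{-1/2}h(\xi)e^{-br^2\xi}\big]$ over $\xi>0$ gives

$$y'''=4(2-b^2r^2)y'-4b^2ry.$$

Hence $yy''-\frac12y'^2-2(2-b^2r^2)y^2$ is constant. By Watson's lemma, $y=\sqrt{\pi/b}\,r^{-1}(1+O(r^{-2}))$ at infinity, and this expansion can be differentiated. So the constant is $2\pi b$, which is the identity $2m=\kappa^2-\kappa'$. The expansion also shows that $k/r\to b$, and that Lemma 2.2 applies to $\psi$.

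As a Laplace transform, $y$ is log-convex in $r^2$. So $\kappa/r$ is nonincreasing. Finally,

$$-e^{2r^2}(ry)'=2\int_0^\infty e^{r^2(2-b\xi)}\sqrt\xi\,h'(\xi)\,d\xi.$$

This increases with $r$, because $h'$ has the sign of $2-b\xi$. It is positive at $r=1$, since $\kappa(1)\to\sqrt2$. Thus $2r\kappa\ge1$.

3. By point 2, $k\le br$ for $r\ge1$. The bound $h\le e^{2\xi/b}$ gives $k^2\ge b^2r^2-2$. The bound $h\ge1+2\xi/b-3\xi^2/b$ gives

$$\frac{br}k\ge1+(br)^{-2}-\frac94b(br)^{-4}.$$

So $k^2\le b^2r^2-2+C(br)^{-2}$ for $br\ge2$. These three inequalities prove the claim. □

Define

$$\mathcal L_b(f)=\frac12\|\nabla(e^{-i\psi}f)\|_2^2+\int m|f|^2-P(f),\qquad\mathcal D_b(f)=\frac1\Gamma\int_{r\ge1}\frac k{r^3}|f|^2dx.$$

We also use the ratio

$$\Theta(f)=\frac{\|\nabla|f|\|_2^2}{P(f)}-n\sigma.$$

It is continuous on $\Sigma\setminus\{0\}$ and invariant under $f\mapsto f_\mu$. Given $0<\theta\le(n\sigma-2)/2$, let $\mathcal B_b$ be the set of nonzero radial $f\in\Sigma$ such that

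$$M(f)\le b^{-s},\qquad|\Theta(f)|\le\theta,\qquad\mathcal L_b(f)\le2d.$$

**Lemma 5.2.** *1. For $f\in\mathcal B_b$ and $L\ge1$, we have $\mathcal L_b(f)\ge0$ and, uniformly in $b$ and $\theta$,*

$$(5.1)\qquad\|\nabla(e^{-i\psi}f)\|_2^2+\int m|f|^2+P(f)\le C,\qquad\int_{L\le r\le2L}\big(|f|^{n\sigma}+|f|^p\big)\le CL^{-c},\qquad\|f\|_{n\sigma}\ge c.$$

*2. Let $b_j\to0$ and $f_j\in\mathcal B_{b_j}$, with $\mathcal L_{b_j}(f_j)\to\bar L$ and $\Theta(f_j)\to\bar\Theta$. A subsequence converges in $L^p\cap L^2_{loc}$ to some $f\in H^1\setminus\{0\}$, and*

$$(5.2)\qquad S(f)\le\bar L,\qquad K(f)+\frac{\bar\Theta}2P(f)\le\bar L,\qquad G(|f|)\le\bar\Theta P(f).$$

*3. If $\theta$ and $\bar\epsilon$ are small enough, every such limit with $\bar L\le(1+\bar\epsilon)d$ satisfies $\rho(f)\le\min(\rho_0,\rho_1)$.*

*Proof.* 1. We have $(n\sigma-\theta)P(f)\le\|\nabla|f|\|_2^2\le\|\nabla(e^{-i\psi}f)\|_2^2$, and $n\sigma-\theta>2$. This gives $\mathcal L_b\ge0$ and the first bound.

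Since $m\ge1/2$ for $r\le1/b$, and $M(f)\le b^{-s}$, we get $\int_{r\le2L}|f|^2\le CL^s$. The radial Sobolev inequality then gives $|f|^2\le CL^{1-n+s/2}$ for $L\le r\le2L$. As $n\sigma-2=2s\sigma$, the integral of $|f|^{n\sigma}$ over this shell is at most $CL^{s(2-(3n-4)\sigma)/4}$. The exponent is negative. Since $p>n\sigma$, the second bound follows.

The third comes from the Gagliardo–Nirenberg inequality $P(f)\le C\|f\|_{n\sigma}^{2\sigma}\|\nabla|f|\|_2^2$.

2. Compactness follows from (5.1) and Rellich's theorem. Since $k\to0$ and $m\to1$ locally uniformly, (5.2) follows by lower semicontinuity. For its second inequality, use $\mathcal L_b\ge\int m|f|^2+(s\sigma+\Theta/2)P$.

3. Take a sequence of such limits with $\theta,\bar\epsilon\to0$. It is bounded in $H^1$. By radial compactness, it has a weak limit $f\ne0$ with $G(|f|)\le0$, $K(f)\le d$ and $S(f)\le d$. By (4.2), $|f|=Q$. Then $G(f)\le0$, so $f\in\mathcal O$. The actions therefore converge to $S(f)$, and the convergence is strong in $H^1$. □

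We fix $\theta$ and $\bar\epsilon$ as in point 3. Since $\Theta(aQ)=n\sigma(a^{-2\sigma}-1)$, we may also assume that $\Theta(Q/2)>\theta$ and $\Theta(2Q)<-\theta$.

Suppose that $v_j$ solves (1.1) with frequency $b_j\to0$ and takes its values in $\mathcal B_{b_j}$. By the equation and Ascoli's theorem, a subsequence converges in $L^2_{loc}$, locally uniformly in time. The limit $W$ solves (4.1) and is bounded in $H^1$, so it is a strong solution by unconditional uniqueness [Caz03]. Lemma 5.2 applies at each time. We call $W$ a *limiting solution*.

**Lemma 5.3** (Almost monotonicity). *Let $b$ be small, and let $v$ solve (1.1) with frequency $b$. Whenever $v(t)\in\mathcal B_b$,*

$$\frac d{dt}\mathcal L_b(v)\le\Gamma\big(C-c\,\mathcal D_b(v)\big).$$

*Proof.* Apply Lemma 2.2. By Lemma 5.1(1) and (5.1), the region $r\le1$ contributes $O(\Gamma)$. So do all the boundary terms at $r=1$ below. We omit the area of the unit sphere. Set

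$$\tilde w=r^{(n-1)/2}e^{-i\psi}v,\qquad Y=\sqrt k\,\tilde w,\qquad N=\int_1^\infty2\kappa|Y'|^2dr,\qquad c_n=\frac{(n-1)(n-3)}4\ge-\frac14.$$

We have $\Delta^2\psi=k'''+2(n-1)k''/r+4c_n(k'/r^2-k/r^3)$. After an integration by parts, the quadratic terms of $-\frac d{dt}\mathcal L_b$ become

$$\int_1^\infty k'|\tilde w'|^2+\Big(\frac{c_nk}{r^3}-\frac{k'''}4-km'\Big)|\tilde w|^2dr+O(\Gamma).$$

The relations $k'=2\kappa k$ and $2m=\kappa^2-\kappa'$ give $-\frac14k'''-km'=k'\kappa^2-(k'\kappa)'$. Also $k'|\tilde w'+\kappa\tilde w|^2=2\kappa|Y'|^2$. The expression above therefore equals

$$N+c_n\int_1^\infty r^{-3}|Y|^2dr+O(\Gamma).$$

Expanding $\int_1^\infty r^{-1}|Y'-Y/r|^2dr\ge0$ and using $2r\kappa\ge1$, we get

$$(5.3)\qquad\int_1^\infty r^{-3}|Y|^2dr\le N+|Y(1)|^2\le N+C\Gamma.$$

So the quadratic terms are at least $\frac34N-C\Gamma$.

In the nonlinear term, the region $r\le R$ contributes at most $C_R\Gamma$. For $r\ge1$ we have $\Delta\psi\le nk'=2n\kappa k$. Since $\kappa/r$ is nonincreasing, the Cauchy–Schwarz inequality gives

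$$\kappa(r)|Y(r)|^2\le2\kappa(r)|Y(1)|^2+N\kappa(r)\int_1^r\frac1\kappa\le Cr\Gamma+Nr\log r.$$

By Hölder's inequality and (5.1), $\int_L^{2L}r|v|^{2\sigma}dr\le CL^{-c}$. Hence

$$\int_{r>R}\Delta\psi\,|v|^pdx\le C\int_R^\infty\kappa|Y|^2|v|^{2\sigma}dr\le CR^{-c'}(\Gamma+N).$$

Fixing $R$ large, we obtain $-\frac d{dt}\mathcal L_b\ge\frac12N-C\Gamma$. We conclude by (5.3). □

The error $C\Gamma$ accumulates over long times. The next lemma compensates for it by a change of scale.

**Lemma 5.4.** *For $0<\epsilon\le\bar\epsilon$, there is $b(\epsilon)\in\,]0,\epsilon]$ with the following property. Let $v$ solve (1.1) with frequency $b\le b(\epsilon)$. Assume that on $[-1/b,0]$,*

$$v(t)\in\mathcal B_b,\qquad\mathcal L_b(v(t))\le\mathcal L_b(v(0))=(1+\epsilon)d.$$

*Then, for $1\le A\le2$,*

$$(5.4)\qquad\frac1d\mathcal L_{b/A}\big(v(0)_{1/A}\big)\le A^{s-1}\big(1+\epsilon+(1-s)(A-1)\big)+\epsilon^3.$$

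*Proof.* Consider a sequence of counterexamples with $b\to0$ and $A$ convergent. By Lemma 5.3,

$$\int_{-T}^0\mathcal D_b(v)\,dt\le CT\quad(0<T\le1/b),\qquad\mathcal D_b(v(0))\le C.$$

By Lemma 5.1(1), a limiting solution $W$ satisfies (4.4). Lemma 5.2(3) and Proposition 4.3 give $M(W)\le(1-s)d$.

Write $f=v(0)$ and $w=e^{-i\psi}f$. Indicating the parameter by a subscript, set $\tilde k(r)=\sqrt A\,k_{b/A}(\sqrt Ar)$ and $\tilde m(r)=A\,m_{b/A}(\sqrt Ar)$. By scaling,

$$A^{1-s}\mathcal L_{b/A}(f_{1/A})-\mathcal L_b(f)=\int(k-\tilde k)\operatorname{Im}(\bar w\partial_rw)+\int\Big(\frac12(k-\tilde k)^2+\tilde m-m\Big)|f|^2.$$

Locally uniformly, $k-\tilde k\to0$ and $\tilde m-m-(A-1)\to0$. By Lemma 5.1(3), $(k-\tilde k)^2+m+\tilde m\le C\langle br\rangle^{-2}$. By Lemma 5.1(1) and the monotonicity of $k/r$, for $R\ge3$,

$$\int_{r>R}\langle br\rangle^{-2}|f|^2\le C\big(R^3e^{-R}+b^{-3}e^{-1/b}\big)\mathcal D_b(f).$$

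As $\|\nabla w\|_2$ is bounded, the difference above equals $(A-1)M(W)+o(1)$. So (5.4) holds for small $b$, a contradiction. □

Put $c_1=(1-s)/4$. After decreasing $\bar\epsilon$, the right-hand side of (5.4) is at most $3/2$ for all $A\in[1,2]$. For $A=1+\epsilon$ it equals $1+\epsilon-\frac12(1-s)(2-s)\epsilon^2+O(\epsilon^3)$, so we may assume that it is at most $1+\epsilon-2c_1\epsilon^2$.

*Proof of Theorem 1.2.* **Step 1. A sequence of scales.** Take $\epsilon_0\le\bar\epsilon$ small, and then $\mu_0\ge1/b(\epsilon_0)$ large. Define

$$\mu_{j+1}=(1+\epsilon_j)\mu_j,\qquad\epsilon_{j+1}=\begin{cases}\epsilon_j-c_1\epsilon_j^2&\text{if }\mu_{j+1}\ge1/b(\epsilon_j-c_1\epsilon_j^2),\\\epsilon_j&\text{otherwise.}\end{cases}$$

Then $\mu_j\ge1/b(\epsilon_j)\ge1/\epsilon_j$. Hence $\mu_{j+1}\ge\mu_j+1$ and $\epsilon_j\to0$.

Let $u_0=aQ_{\mu_0}$ with $a\in[\frac12,2]$, and write $E_\mu(t)=d^{-1}\mathcal L_{1/\mu}(u(t)_{1/\mu})$. As $b\to0$, $\mathcal L_b(aQ)\to S(aQ)\le d$, uniformly in $a$. So for large $\mu_0$,

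$$M(u_0)\le1,\qquad E_{\mu_0}(0)\le1+\epsilon_0-c_1\epsilon_0^2.$$

Call $u$ *trapped* on $[0,T]$ if $|\Theta(u(t))|\le\theta$ there. On such an interval, Lemma 5.3 gives $\dot E_\mu\le C\mu e^{-\pi\mu}$ whenever $\mu\ge\mu_0$ and $E_\mu\le2$.

Let $t_0=0$. Let $t_{j+1}$ be the first time after $t_j$ in this interval at which $E_{\mu_j}=1+\epsilon_j$, and $t_{j+1}=\infty$ if there is none. By induction, using Lemma 5.4 with $A=1+\epsilon_j$ at time $t_{j+1}$,

$$(5.5)\qquad E_{\mu_j}(t_j)\le1+\epsilon_j-c_1\epsilon_j^2,\qquad t_{j+1}-t_j\ge c\mu_j^{-3}e^{\pi\mu_j}\ge1.$$

Moreover, as long as $u$ is trapped,

$$(5.6)\qquad E_{\mu_j}(t)\le1+2\epsilon_j\qquad\text{for }t_j\le t\le t_{j+1}+2.$$

By (5.1), (5.5) and Lemma 2.1, a solution which is trapped throughout its lifespan is global.

Given a time $t^*$, choose $j$ with $t_j\le(t^*-1)_+<t_{j+1}$. Then (5.6) holds at all trapped times within distance $1$ of $t^*$. We call $u(t^*+t/\mu_j)_{1/\mu_j}$, restricted to these times, the *rescaling around $t^*$*.

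**Step 2. Choice of $a$.** Let $\mathcal A_\pm$ be the set of $a\in[\frac12,2]$ for which there is $t<T^*$ such that

$$\pm\Theta(u(t))>\theta\qquad\text{and}\qquad\pm\Theta(u)>-\theta\ \text{ on }[0,t].$$

These sets are relatively open and disjoint, with $\frac12\in\mathcal A_+$ and $2\in\mathcal A_-$. Choose $a$ in neither of them. Then one of two cases occurs. Either $u$ is always trapped, or it is trapped on some $[0,T]$ and there is $t^*<T$ with

$$\Theta(u(t^*))=-\Theta(u(T))=\pm\theta.$$

We exclude the second case for small $\epsilon_0$. Otherwise, let $\epsilon_0\to0$, so that $\mu_0\to\infty$, and rescale around $t^*$. We obtain a limiting solution $W$ on a closed interval containing $0$, with $S(W)\le d$ and $\rho(W)\le\rho_0$. By (5.2) and (4.2):

- at a time where $\bar\Theta=\theta$, we have $K(W)<d$, hence $G(W)>0$;
- at a time where $\bar\Theta=-\theta$, we have $G(|W|)<0$, hence $K(W)>d$ and $G(W)<0$.

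In particular $W(0)\notin\mathcal O$. By (4.2) and uniqueness, $G(W)$ never vanishes. So the rescaled time corresponding to $T$ tends to $+\infty$. The left endpoint of the interval is either $-\infty$, or it corresponds to the initial time, where $W$ is real. This contradicts Lemma 4.1.

We now fix $\epsilon_0$, $\mu_0$ and $a$ such that $u$ is global and always trapped.

**Step 3. The profile.** If some $t_j$ were infinite, $\|u(t)\|_p$ would be bounded. It would then tend to zero, by Theorem 1.1 and Lemma 2.1. Since $2<n\sigma<p$, this contradicts the last bound in (5.1). So all the $t_j$ are finite.

Rescale around any sequence of times tending to infinity. By (5.6), we get a limiting solution on $\mathbb R$ with $S(W)\le d$. It takes its values in $\mathcal O$ by Lemma 4.1. Since $\mu_{j+1}/\mu_j\to1$,

$$(5.7)\qquad\sup_{t_j\le t\le t_{j+1}}\operatorname{dist}_{L^p}\big(u(t)_{1/\mu_j},\mathcal O\big)\underset{j\to\infty}{\longrightarrow}0.$$

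**Step 4. The rate.** Fix $A\in\,]1,2]$. We claim that $t_{j+2}-t_{j+1}\le e^{\pi A\mu_j}$ for large $j$.

Let $\mu=A\mu_j$. By Lemma 5.4, $E_\mu(t_{j+1})\le3/2$. So $E_\mu$ stays in $[0,2]$ for a further time $c\mu^{-1}e^{\pi\mu}$. Integrating Lemma 5.3 over this interval, we find a time $t$ in it at which

$$\mathcal D_{1/\mu}\big(u(t)_{1/\mu}\big)\le C.$$

If the claim fails for infinitely many $j$, these times lie in $[t_{j+1},t_{j+2}]$. Then (5.7), Lemma 5.1(1) and Fatou's lemma give

$$\int_{r\ge1}r^{-3}e^{2\sqrt2r}\,Q(r/\sqrt A)^2\,dx<\infty,$$

which is false because $A>1$. This proves the claim.

Together with (5.5) and $j\le\mu_j$, the claim gives

$$c\mu_{j-1}^{-3}e^{\pi\mu_{j-1}}\le t\le C_A+\mu_je^{\pi A\mu_j}\qquad\text{for }t\in[t_j,t_{j+1}].$$

As $A>1$ is arbitrary, $\log t\sim\pi\mu_j$ uniformly on these intervals. With (5.7), this proves the theorem for $\omega=1$. For general $\omega$, take the solution $u(\omega t)_\omega$. □
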